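# On the origin of linear forward-backward correlations in a two-stage scenario

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that Poissonian emission, usually an assumption of the two-stage scenario, follows from the linear form of the forward-backward correlations. Let emitters of one kind have arbitrary multiplicity distributions with finite variances, and let the correlations be linear for two forward windows and for their union. Then the emitters are Poissonian, possibly in clusters of a fixed size, their total intensity is gamma distributed, and the final distribution of clusters is negative binomial. No two of the three linearity conditions are sufficient. For emitters of arbitrarily many kinds a sum rule is derived. If the distributions in one of two symmetric windows and in their union are both negative binomial, the curvature of the correlations is fixed by second moments. For independently emitted clusters it vanishes only in the Poisson-gamma model.

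## 1. Introduction

In string models a high-energy collision proceeds in two stages: a configuration of emitters (colour strings) is formed, and the emitters then decay into hadrons. Neither stage is observed separately. One source of information on both is the forward-backward correlations (FBC), that is, the average backward multiplicity $\langle B\rangle_F$ at a given forward multiplicity $F$. The data [1] are well described by

$$\langle B\rangle_F=a+bF, \tag{1}$$

and the multiplicity distributions by the negative binomial distribution (NBD) [2].

Braun, Pajares and Vechernin [3] connected these two facts. For Poissonian emitters and symmetric windows they found

$$\langle B\rangle_F=\frac{(F+1)P(F+1)}{P(F)}, \tag{2}$$

where $P(F)$ is the forward distribution, so that (1) holds exactly when $P(F)$ is a NBD. They motivated the Poisson law by the homogeneity of a string in rapidity. However, every compound Poisson law is equally homogeneous, so this law remained a hypothesis.

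In statistics, (2) is Robbins' formula [4], and the passage from (1) to the NBD goes back to Johnson [5]. It has been extended to exponential families [6] and to other discrete laws [7], and its stability has been studied [8]. In the characterizations of this type known to us, the emission law or a marginal distribution is prescribed in advance. Later work on FBC does treat general emitters, but mainly through moments. It concerns the slope $b$ [9,10], the strongly intensive variable $\Sigma$ [11] and, recently, its analogues of all orders [12]. The shape of $\langle B\rangle_F$ has been computed in particular models [13,14].

Our main result is that the Poisson hypothesis can be dropped. We take emitters of one kind, leaving both their emission law and the distribution of their number unknown. Linearity for two forward windows and for their union then determines both distributions, and they are those of [3]. The windows need not be equal, and no translation invariance in rapidity is used. Even the fixed cluster size $r$, introduced in [3] as an approximation, comes out as the only possibility.

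For emitters of several kinds linearity alone is not enough. In that case we derive a model-independent sum rule for the curvature of $\langle B\rangle_F$. It shows that linear FBC together with negative binomial distributions again single out the model of [3], with no restriction on the kinds of cluster emitters or on their distribution.

## 2. Formalism

Let one emitter have the generating function (GF) $g(x)=\sum_Fp(F)x^F$ in a forward window, with mean $\mu$. Then $N$ identical emitters give $g^N$. To include the continuously distributed strings of [3], we replace $N$ by a random intensity $\alpha\ge0$, which may be integer or not, provided $g^\alpha$ is a GF. We call such emitters *of one kind*.

As in [3], an emitter has no correlations between separated windows, so at fixed $\alpha$ their multiplicities are independent. The backward window enters only through its mean $\mu_B\alpha$, with $\mu_B>0$. We assume that $\alpha$ is not constant, that $0<p(0)<1$, and that $\alpha$ and $p$ have finite variances.

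For $\theta\le0$ and $s\le0$ put

$$K(\theta)=\ln g(e^\theta),\qquad \Lambda(s)=\ln\langle e^{\alpha s}\rangle . \tag{3}$$

The first and second derivatives of both functions are positive. Averaging over $\alpha$ gives

$$\sum_FP(F)e^{\theta F}=e^{\Lambda(K)},\qquad \sum_FP(F)\langle B\rangle_F\,e^{\theta F}=\mu_B\Lambda'(K)\,e^{\Lambda(K)}. \tag{4}$$

The FBC are still determined by forward distributions, although two are now needed. This follows from an identification argument of Elbers and Ridder [15]. Let $G_1$ and $G_2$ be the final GF for one forward window and for two equal ones together. The map $R=G_2^{-1}\circ G_1$ halves $\ln g$, so its iterates $R^n(x)$ tend to 1, and

$$\frac{\ln g(x)}{\mu}=\lim_{n\to\infty}2^n\,[R^n(x)-1],\qquad \sum_FP(F)\langle B\rangle_Fx^F=\frac{\mu_B\,G_1'(x)}{(\ln g)'(x)} . \tag{5}$$

Here $\mu_B/\mu=\langle B\rangle/\langle F\rangle$. For Poissonian emitters (5) reduces to (2).

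We now turn to the linear form. Put $U=1/\Lambda'$. The sum $\sum_FP(F)Fe^{\theta F}$ is the derivative of the first expression in (4). Hence (1), for all $F$ that occur, is equivalent to

$$\mu_B=a\,U(K)+b\,K' . \tag{6}$$

Here $a=\langle B\rangle_{F=0}>0$. Differentiating (6) and using $U'<0$, we find $b>0$ and

$$\ell(\theta)\equiv\frac{K''(\theta)}{K'(\theta)}=\omega\,\phi(K(\theta)),\qquad \phi(s)=\frac{U'(s)}{U'(0)} . \tag{7}$$

The constant $\omega=\ell(0)$ is the scaled variance of one emitter in the window. The function $\phi$ is positive, analytic for $s<0$ and continuous at $s=0$, where it equals 1. It depends only on the distribution of $\alpha$, so *it is the same for all windows*.

## 3. Linear form of $\langle B\rangle_F$ for arbitrary emitters

Take two separated forward windows, in which one emitter has GF $g_1$ and $g_2$ with means $\mu_1$ and $\mu_2$. Assume that the smallest positive multiplicity $r$ that an emitter can produce is the same in both windows. Any independent loss of particles in the detector ensures this, with $r=1$. We prove the following.

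**I.** *The FBC are linear in each of $F_1$, $F_2$ and $F_1+F_2$ if and only if, for some $k>0$,*

$$g_i(x)=\exp\Big[\frac{\mu_i}{r}(x^r-1)\Big],\qquad \langle e^{\alpha s}\rangle=\Big(1-\frac{\langle\alpha\rangle s}{k}\Big)^{-k}. \tag{8}$$

*In each of the three windows $F/r$ then has a NBD with the same parameter $k$, and*

$$\langle B\rangle_F=\langle B\rangle\,\frac{rk+F}{rk+\langle F\rangle}. \tag{9}$$

That (8) gives the NBD and (9) follows by substitution into (4) and (6). It remains to derive (8).

In this section $K$, $\ell$ and $\omega$ without an index refer to the union of the windows, so $K=K_1+K_2$. Put $\pi_i=K_i'/K'$. These weights are positive and sum to 1, and $\ell=\pi_1\ell_1+\pi_2\ell_2$. Applying (7) to all three windows gives

$$\omega\,\phi(K)=\pi_1\omega_1\,\phi(K_1)+\pi_2\omega_2\,\phi(K_2). \tag{10}$$

At $\theta=0$ this says that $\omega$ is a weighted mean of $\omega_1$ and $\omega_2$. For $\theta<0$ we have $K<K_i<0$, so (10) expresses $\phi$ at a given point through its values closer to the origin.

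Let $s_i=\ln g_i(0)$. As $\theta$ runs over $(-\infty,0]$, the function $K$ runs over $(s_1+s_2,0]$. Near $\theta=-\infty$ each of $K_1,K_2,K$ is a convergent power series in $e^\theta$, whose first non-constant term is a positive multiple of $e^{r\theta}$. So all three functions $\ell$ tend to $r$, and (7) gives

$$\omega_1\phi(s_1)=\omega_2\phi(s_2)=\omega\,\phi(s_1+s_2)=r . \tag{11}$$

*Smoothness at the origin.* We first check that $\phi$ is continuously differentiable up to $s=0$. This is immediate if $\langle\alpha^3\rangle$ is finite, and we show that (10) forces it to be finite.

The $\pi_i$ are continuously differentiable up to $\theta=0$. Hence the weights $\pi_i\omega_i/\omega$ sum to $1+O(|K|)$. Also $|K_i|\le\rho|K|$ for small $|\theta|$, with some $\rho<1$. Let $M(t)$ be the maximum of $|\phi-1|$ on $[-t,0]$. For small $t$ and some constant $c_0$, Eq. (10) gives

$$M(t)\le(1+c_0t)\,M(\rho t)+c_0t .$$

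Iterating, and using $M(t)\to0$ as $t\to0$, we get $M(t)=O(t)$. Since $U'=-\Lambda''/\Lambda'^2$, it follows that $\Lambda''(s)-\Lambda''(0)=O(|s|)$, and therefore $\langle\alpha^2(1-e^{\alpha s})\rangle=O(|s|)$. Monotone convergence gives $\langle\alpha^3\rangle<\infty$.

*Equality of the scaled variances.* We differentiate (10), using (7) and $\pi_i'=\pi_i(\ell_i-\ell)$, and divide by $K'$:

$$\omega\,\phi'(K)=\pi_1^2\omega_1\,\phi'(K_1)+\pi_2^2\omega_2\,\phi'(K_2)+\frac{\pi_1\pi_2(\ell_1-\ell_2)^2}{K'} . \tag{12}$$

At $\theta=0$ we have $\omega-\pi_1^2\omega_1-\pi_2^2\omega_2=\pi_1\pi_2(\omega_1+\omega_2)$, so that

$$\phi'(0)=\frac{(\omega_1-\omega_2)^2}{(\omega_1+\omega_2)(\mu_1+\mu_2)} . \tag{13}$$

Suppose $\omega_1\ne\omega_2$, so that $\phi'(0)>0$. Then $\phi'$ has no zero in $(s_1+s_2,0]$. Indeed, let $K(\theta)$ be the zero closest to the origin. Both $\phi'(K_i(\theta))$ are then positive, so the right-hand side of (12) is positive while the left-hand side vanishes.

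Thus $\phi$ is strictly increasing, and $\phi(s_1+s_2)<\phi(s_i)$ for both $i$. By (11) this means $\omega>\omega_1$ and $\omega>\omega_2$, which is impossible for a weighted mean. Therefore $\omega_1=\omega_2=\omega$.

*Constancy of $\phi$.* Equation (10) now reads

$$\phi(K)=\pi_1\phi(K_1)+\pi_2\phi(K_2).$$

Fix $s$ in $(s_1+s_2,0)$. Among the points where $\phi$ attains its maximum on $[s,0]$, take the one closest to the origin. If it were negative, the maximum would be an average of two strictly smaller values. So the maximum is $\phi(0)=1$. The same argument applies to the minimum. Hence $\phi=1$ on an interval and, by analyticity, for all $s\le0$.

So $U$ is linear: $U(s)=1/\langle\alpha\rangle-s/k$, with $k=\langle\alpha\rangle^2/{\rm var}\,\alpha$. Integrating $\Lambda'=1/U$ gives the gamma distribution in (8). By (11), $\omega_i=r$, and (7) becomes $K_i''=rK_i'$. Its solution with $K_i(0)=0$ and $K_i'(0)=\mu_i$ gives the first formula in (8). This proves I.

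Three consequences follow.

- For two equal windows there are only two conditions: linearity for a single window and for a double one.
- For homogeneous strings, $K=\delta K_0$ in a window of width $\delta$. Then any two different widths suffice. Indeed, $\ell$ does not depend on $\delta$, so (7) gives $\phi(\delta_1K_0)=\phi(\delta_2K_0)$. Iterating towards the origin gives $\phi=1$.
- A fluctuating integer number of identical emitters never satisfies all three conditions, whatever their emission law, because $\alpha$ must be continuously distributed.

## 4. Non-Poissonian emitters with linear correlations

We now show that the main hypotheses of I cannot be removed.

Let the number of emitters have the GF $[pu/(1-(1-p)u)]^k$, with integer $k\ge1$ and $0<p<1$. Let each emitter have the geometric distribution, which is a NBD with parameter 1:

$$g_\mu(x)=\frac1{1+\mu(1-x)} .$$

Then $U(K)=[1-(1-p)g_\mu]/k$ and $K'=(1+\mu)g_\mu-1$. Both are linear in $g_\mu$, so (6) can be satisfied. The final GF and the FBC are

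$$G(x)=\Big[1+\frac{\mu}{p}(1-x)\Big]^{-k},\qquad \langle B\rangle_F=\mu_B\Big[k+\frac{1-p}{p+\mu}\,(k+F)\Big]. \tag{14}$$

Thus negative binomial emitters can give both a final NBD and exactly linear FBC. The non-linearity found for such emitters in [3] is a property of the zero-truncated distribution used there.

The same example shows that all three conditions in I are needed. If $g_1$ and $g_2$ are geometric, the FBC are linear in $F_1$ and in $F_2$. Alternatively, take $g_1=g_{\mu_1}$ and, for $\mu>\mu_1$,

$$g_2=\frac{g_\mu}{g_{\mu_1}}=\frac{\mu_1}{\mu}+\Big(1-\frac{\mu_1}{\mu}\Big)g_\mu . \tag{15}$$

This is a GF, and $g_1g_2$ is geometric. The FBC are then linear in $F_1$ and in $F_1+F_2$. In neither case are the emitters Poissonian.

The finite variance is also needed, as is shown in Appendix 1.

Finally, consider two kinds of emitters, producing single particles and pairs, with the GF

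$$\exp\{\delta[\alpha_1(x-1)+\alpha_2(x^2-1)]\}$$

in a window of width $\delta$. Let $\alpha_1,\alpha_2$ be independent gamma variables with shapes $k_1,k_2$ and a common rate $\lambda$. Given $n_1$ singles and $n_2$ pairs, the mean of $\alpha_j$ is $(k_j+n_j)/(\lambda+\delta)$. For a backward window of unit width we obtain

$$\langle B\rangle_F=\frac{k_1+2k_2+F}{\lambda+\delta}. \tag{16}$$

This is linear in every window, but the final distribution is not a NBD. So for several kinds of emitters we must also use the form of the multiplicity distribution.

## 5. Negative binomial distributions from emitters of different kinds

Consider symmetric windows in a symmetric collision, so that $P(F,B)=P(B,F)$, and assume finite third moments. For the moment no model is used. Let $n=\langle F\rangle$, let $D^2$ be the variance of $F$, and let $bD^2\ne0$ be the covariance of $F$ and $B$. The strongly intensive variable of [11] is

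$$\Sigma=\frac{\langle(F-B)^2\rangle}{2n}=(1-b)\frac{D^2}{n}. \tag{17}$$

Denote cumulants by $\kappa_j$, and put $\Delta F=F-n$. We measure the curvature of the FBC by

$$\gamma=\frac{\langle B\,Q(F)\rangle}{bD^2},\qquad Q(F)=(\Delta F)^2-\frac{\kappa_3(F)}{D^2}\,\Delta F-D^2 . \tag{18}$$

The polynomial $Q$ is orthogonal to $1$ and $F$ with the weight $P(F)$. Hence $\gamma=0$ for linear FBC. For any multiplicity define also

$$\varepsilon=\frac{\kappa_3}{\kappa_2}-\frac{2\kappa_2}{\kappa_1}+1 ,$$

which vanishes for a NBD.

Write $d=D^2/n$ and $\kappa_{21}=\langle(\Delta F)^2(B-n)\rangle$. The variance of $F+B$ is $2D^2(1+b)$. The definitions give

$$\kappa_3(F)=D^2(2d-1+\varepsilon_F),\qquad \kappa_{21}=bD^2(\gamma+2d-1+\varepsilon_F),$$

$$\kappa_3(F+B)=2D^2(1+b)\,[2d(1+b)-1+\varepsilon_{F+B}].$$

By symmetry, $\kappa_3(F+B)=2\kappa_3(F)+6\kappa_{21}$. Substituting and using (17), we obtain the exact identity

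$$3b\gamma+2b(\Sigma-1)=(1+b)\,\varepsilon_{F+B}-(1+3b)\,\varepsilon_F . \tag{19}$$

If both $F$ and $F+B$ have negative binomial distributions, with any parameters, this becomes the sum rule

$$\gamma=-\tfrac23\,(\Sigma-1). \tag{20}$$

For a NBD with parameter $k$ one has $\kappa_4=\kappa_3^2/D^2+2D^4/k$. Therefore

$$\langle Q^2\rangle=\kappa_4+2D^4-\kappa_3^2/D^2=2D^4(1+1/k).$$

The coefficient of $F^2$ in the least-squares parabola for $\langle B\rangle_F$, with the weight $P(F)$, is $c=\langle BQ\rangle/\langle Q^2\rangle$. By Bessel's inequality, the mean square distance of $\langle B\rangle_F$ from any straight line $a'+b'F$ is at least $c^2\langle Q^2\rangle$. Thus

$$c=-\frac{b\,(\Sigma-1)}{3(1+1/k)D^2},\qquad \Big\langle\big(\langle B\rangle_F-a'-b'F\big)^2\Big\rangle\ge\frac{2b^2(\Sigma-1)^2}{9(1+1/k)} . \tag{21}$$

Appendix 2 gives a two-stage model in which the hypotheses of (20) hold exactly for any $\Sigma>1$ and $0<b<1$.

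We return to the two-stage scenario. Let $C$ be an arbitrarily distributed configuration of emitters. Given $C$, let $F$ and $B$ be independent and built from independently emitted clusters. Their GF are then

$$\exp\sum_{j\ge1}\nu_j^F(x^j-1),\qquad \exp\sum_{j\ge1}\nu_j^B(x^j-1),$$

where the mean numbers $\nu_j^{F},\nu_j^{B}\ge0$ of $j$-particle clusters are arbitrary functions of $C$. This includes any mixture of Poissonian and negative binomial strings, fused strings with their own decay parameters, and short strings that reach only one window.

Let $m_F$ and $m_B$ be the mean multiplicities at fixed $C$. Computing $\langle(F-B)^2\rangle$ first at fixed $C$, we find

$$2n(\Sigma-1)=\Big\langle\sum_jj(j-1)(\nu_j^F+\nu_j^B)\Big\rangle+\big\langle(m_F-m_B)^2\big\rangle . \tag{22}$$

Both terms are non-negative. If the FBC are linear and both distributions are negative binomial, (20) gives $\Sigma=1$, so both terms vanish. Then only single particles are emitted, and $m_F=m_B=m$. The GF of $F$ is $\langle e^{m(x-1)}\rangle$. It is that of a NBD, so $m$ is gamma distributed by uniqueness of the Laplace transform. The converse is the result of [3]. We have proved:

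**II.** *In a symmetric two-stage scenario with cluster emitters of arbitrarily many kinds, the following are equivalent:*

- *the FBC are linear with $b\ne0$, and both $F$ and $F+B$ have negative binomial distributions;*
- *almost every configuration emits Poisson distributions with the same mean $m$ into both windows, and $m$ is gamma distributed.*

The restriction to cluster emission can be removed if an unlimited number of equal windows is available.

**III.** *Let $F_1,F_2,\dots$ be independent at fixed $C$, with a common but arbitrary GF $g_C$. Suppose that each $S_N=F_1+\dots+F_N$ has a NBD, and that $\langle F_{N+1}\rangle_{S_N}$ is linear with non-zero slope. Then $g_C(x)=e^{m(x-1)}$, with $m$ gamma distributed.*

To see this, let $m$ be the mean of $g_C$. Equation (20) for the pair $F_1,F_2$ gives $\Sigma=1$, so the variance of $g_C$ averages to $\langle m\rangle$. All first and second moments of the $F_i$ therefore agree with those of the Poisson-gamma model having the same mean and variance of $m$. A NBD and a linear regression are both fixed by these moments. Hence

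$$\langle g_C(x)^N\rangle\qquad\text{and}\qquad\langle m\,g_C(x)^N\rangle$$

have the same values as in that model, for all $N\ge0$.

Fix $0<x<1$ and put $Y=-\ln g_C(x)/(1-x)$. In the Poisson-gamma model $Y=m$. A finite measure on $[0,1]$ is determined by its moments [16]. So in our scenario too, $Y$ is gamma distributed with $\langle Y^2\rangle=\langle m^2\rangle$, and the mean of $m$ at fixed $Y$ equals $Y$. Then

$$\langle(m-Y)^2\rangle=\langle m^2\rangle-\langle Y^2\rangle=0 .$$

Taking all rational $x$ proves III.

## 6. Comparison to the experiment. Discussion

Statement I shows what has to be measured to test Poissonian emission. By (14), linear FBC and a NBD in one window are not sufficient. One needs two forward windows, separated from each other and from the backward one, together with their union.

Statement I concerns exact linearity, and we have not proved a stability estimate for it. Statements I–III also assume that there are no correlations between the windows at a fixed configuration, so they neglect energy-momentum conservation and residual short-range effects. The identity (19) is free of these restrictions, and every quantity in it is measurable.

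To see the size of the effect, take the values compiled in [3] for 200–300 GeV: $n\simeq2.27$, $k\simeq2.1$ and $b\simeq0.25$. They give $D^2\simeq4.7$ and $\Sigma\simeq1.6$. If $F$ and $F+B$ are both negative binomial, (21) gives $c\simeq-0.007$ and a root mean square deviation from linearity of at least about $0.05$ particles. This is only an order of magnitude, since the windows and energies of the two data sets do not match. It does suggest why the FBC can look linear even though $\Sigma$ is well above 1.

A small negative $c$ was obtained by Bzdak [14] in a particular two-source model. Equation (21) fixes its sign and size without any model of the sources. Whenever $\Sigma\ne1$ and $b\ne0$, a sufficiently precise measurement must find either curved FBC or a departure from one of the two negative binomial distributions, in the proportion given by (19).

## 7. Appendix 1. Emitters with infinite variance

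Take $0<h<1$ and $\Lambda'(s)=1/(1+|s|^h)$. The function $1/(1+t^h)$ is completely monotone. Hence $e^{\Lambda}$ is the Laplace transform of an intensity $\alpha\ge0$ [16], which has unit mean and infinite variance.

Define

$$V(f)=\frac{1-(1-f)^h}{h}=f+\sum_{j\ge2}v_jf^j ,\qquad v_j>0 .$$

The equation $xf'(x)=V(f)$ has a solution $f=\sum_{j\ge1}f_jx^j$, given implicitly by

$$f\exp\int_0^f\Big(\frac1{V(u)}-\frac1u\Big)du=f_1x .$$

The left-hand side is finite at $f=1$, so we can choose $f_1>0$ such that $f(1)=1$. The solution is then analytic along $[0,1)$. Its coefficients are positive, because $(j-1)f_j$ is the coefficient of $x^j$ in $\sum_{i\ge2}v_if^i$. By Pringsheim's theorem the series converges for $|x|<1$. Thus $f$ is the GF of a cluster, with mean size $V(1)=1/h$.

For homogeneous strings emitting these clusters, $K=\delta[f(e^\theta)-1]$ and $K'=\delta V(f)$. Therefore

$$U(K)=1+|K|^h=1+\delta^h-h\,\delta^{h-1}K' .$$

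Condition (6), which uses only first moments, holds for every $\delta$. The FBC are linear in all windows, although neither part of (8) holds.

## 8. Appendix 2. A model with the NBD in every window

We measure a window by its mean multiplicity $n$ and put $t=1-x$. Fix $A,\beta>0$. Let strings be labelled by $0<v<1$ and $\xi>0$, and let them form a Poisson ensemble with density $e^{-\xi}/(Av)$. Each string is homogeneous, with the GF $\exp(-n\xi\psi_v)$, where

$$\psi_v=\frac{Avt}{1+\beta vt}=\frac A\beta\Big[1-\frac1{1+\beta vt}\Big].$$

It thus emits a Poisson number of geometrically distributed clusters. There are infinitely many strings with small $v$, but their total mean multiplicity is finite. The final GF is given by

$$\ln G=-\int_0^1\frac{dv}{Av}\,\frac{n\psi_v}{1+n\psi_v}=-\frac{n}{\beta+An}\,\ln[1+(\beta+An)t].$$

Every window therefore has a NBD, with $1/k=A+\beta/n$. This form of the window dependence has been used in fits to data [17].

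Two equal disjoint windows together act as one window of size $2n$. So both $F$ and $F+B$ are negative binomial, and their variances give

$$\Sigma=1+\beta,\qquad b=\frac{An}{1+\beta+An}.$$

Any $\Sigma>1$ and $0<b<1$ can be obtained in this way, and by (20) the curvature is $\gamma=-2\beta/3$.
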